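\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\iv}[1]{[\![#1]\!]}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\pos}{pos}

\begin{document}

\begin{center}
{\large\bf EXPONENTS OF K-PRIMITIVE MATRICES ON POLYHEDRAL CONES:\\
THE EXTREMAL PAIRS AND THE SET OF ATTAINED VALUES}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. Let $K$ range over the $n$-dimensional polyhedral cones with $m$ extreme rays, $3\le n\le m$. By a theorem of Loewy, Perles and Tam, the largest exponent of a $K$-primitive matrix is $w(m,n)=(n-1)(m-1)+\frac12(1+(-1)^{(n-1)m})$. This theorem is strengthened in three ways. First, $w(m,n)$ bounds the index of convergence of every matrix that preserves $K$, primitive or not. Second, for all $m$ and $n$, the pairs $(K,A)$ with index greater than $(n-1)(m-2)+2$ are classified, and in particular so are those attaining the maximum. Third, there is an absolute constant $C$ such that every integer from $1$ to $w(m,n)$ is an exponent when $n\ge4$ and $m\ge Cn$. For even $n$ it suffices that $m\ge 2n-1$, while for $m\le 2n-5$ some value is always missing. For $n=3$ every value occurs, except that $2m-3$ is missing when $6$ divides $m$.

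\section{Introduction}

Let $K$ be a polyhedral cone in $\R^n$ with $m$ extreme rays and let $AK\subseteq K$. How many applications of $A$ may be needed to send $K\setminus\{0\}$ into the interior of $K$, and for which cones and matrices is this number large? If some number suffices, $A$ is called {\it $K$-primitive} and the least one is its {\it exponent} $\gamma(A)$. For the nonnegative orthant the maximum is Wielandt's $(n-1)^2+1$. Dulmage and Mendelsohn \cite{DM} discovered gaps below the maximum, and the set of values was determined by Lewin and Vitek \cite{LV}, Shao \cite{Sha} and Zhang \cite{Zha}.

For general $K$, Loewy and Tam \cite{LT} proved that $\gamma(A)\le(n-1)(m-1)+1$. They showed that this is attained unless $m$ is odd and $n$ is even, and conjectured that the maximum is smaller by one in that case. The work was developed in \cite{LT1} and completed with Perles \cite{LPT}: the maximum is
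\[
w(m,n)=(n-1)(m-1)+\tfrac12\bigl(1+(-1)^{(n-1)m}\bigr).
\]
These papers identify the extremal pairs for $m=n$, $m=n+1$ and $n=3$. The other cases form Question 9.2 of \cite{LT}, and to our knowledge they have remained open, as has the problem of which smaller exponents occur. (For Lorentz cones the maximal exponent was found by Aubrun and Bai \cite{AB}.)

The paper is arranged as follows. Section 2 fixes the terminology. In Section 3 primitivity is dropped, and the exponent is replaced by the index of convergence $\kappa(A)$, the time from which the faces generated by the iterates repeat periodically.

In Section 4 all pairs with $\kappa(A)>(n-1)(m-2)+2$ are classified, with an exact formula for the index (Theorem \ref{class}). It follows that $\kappa(A)\le w(m,n)$ for every cone-preserving $A$. The pairs with equality come from the divisors $p$ of the trinomials $t^m-ct-(1-c)$, $0<c<1$, such that $\deg p=n$, $p(1)=0$, and the first $m-n$ Taylor coefficients of $-1/p$ are nonnegative (Corollary \ref{max}). This answers Question 9.2 of \cite{LT}. The trinomial and the two digraphs behind it are due to Loewy and Tam. What we add is the reduction of the exponent to the signs of one power series.

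In Section 5 total positivity is used to construct divisors with prescribed sign behaviour, and Section 6 shows how additional extreme rays lower the exponent one unit at a time. Let $E(m,n)$ be the set of exponents that occur for $n$-dimensional cones with exactly $m$ extreme rays. In Section 7 the set $E(m,3)$ is determined for all $m$. In Section 8 it is proved that
\[
E(m,n)=\{1,2,\ldots,w(m,n)\}\qquad(n\ge4,\ m\ge Cn),
\]
where $C$ is an absolute constant, and that $m\ge2n-1$ suffices for even $n$. The linear threshold is of the right order, since the equality fails for $m\le2n-5$. Section 9 lists what is left open. The theorem of \cite{LPT} is not used, and is recovered along the way.

\section{Preliminaries}

Cones are closed, convex, pointed and full. We write $K^*$ for the dual cone, $\pi(K)$ for the set of linear maps with $AK\subseteq K$, and $\Phi(x)$ for the face generated by $x$. The class of $n$-dimensional polyhedral cones with $m$ extreme rays is $\cP(m,n)$, where always $3\le n\le m$. We put $r=m-n$, and $\iv{a,b}$ is the set of integers from $a$ to $b$. Two pairs $(K,A)$ and $(K',A')$ are {\it cone-equivalent} if a linear isomorphism carries $K$ onto $K'$ and conjugates $A$ to $A'$.

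For $A\in\pi(K)$, the {\it index of convergence} $\kappa(A)$ is the least $k\ge0$ such that $(\Phi(A^jx))_{j\ge k}$ is periodic for every extreme vector $x$. For the orthant this is the usual index of convergence of a nonnegative matrix. If $A$ is $K$-primitive, then $\kappa(A)=\gamma(A)$.

We use the following standard properties of a $K$-primitive $A$. It maps $\inn K$ into itself, and none of its positive powers leaves a nontrivial face invariant. Its adjoint is $K^*$-primitive with the same exponent and has a Perron vector in $\inn K^*$. Finally, $\gamma(A)-1$ is the largest $T$ such that $f(A^Tx)=0$ for some nonzero $f\in K^*$ and some nonzero extreme $x\in K$. We call the functionals $f$ that occur for this largest $T$ {\it critical}.

As in \cite{LT}, the {\it digraph} of $(K,A)$ has the extreme rays as vertices, with an arc $x\to y$ when $y\in\Phi(Ax)$. The vector $Ax$ is a positive combination of the out-neighbours of $x$. Hence, for $f\in K^*$, we have $f(A^jx)>0$ if and only if a walk of length $j$ leads from $x$ to a vertex at which $f$ is positive.

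We denote by $s_\lambda$, $H_j$ and $e_j$ the Schur, complete and elementary symmetric polynomials. The Jacobi--Trudi identities and the Littlewood--Richardson rule can be found in \cite[Chapter I]{Mac}. For a real vector, or the coefficient sequence of a real polynomial, $V$ denotes the number of sign changes after zeros are deleted. We need the classical variation-diminishing theorem (see \cite[Chapter 3]{Pin}).

\begin{thm}\label{VD}
If all minors of a real matrix $M$ are nonnegative, then $V(Mx)\le V(x)$ for every real vector $x$.
\end{thm}

\section{Upper bounds for the index of convergence}

The first lemma extends the bound of Dulmage--Mendelsohn type in \cite[Section 3]{LT} to maps that need not be primitive or irreducible. For nonnegative matrices, the corresponding extension of Wielandt's bound is due to Schwarz \cite{Sch}.

\begin{lemma}\label{girth}
Let $K\in\cP(m,n)$, $A\in\pi(K)$ and $s\ge1$. Suppose that every strong component of the digraph that contains a circuit contains one of length at most $s$. Then $\kappa(A)\le m+(n-2)s$. In all cases, $\kappa(A)\le(n-1)(m-1)+1$.
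\end{lemma}

\begin{proof}
Let $k\ge m+(n-2)s$ and $P=m!$, let $x$ be extreme, and let $f\in K^*$. We show that $f(A^kx)>0$ if and only if $f(A^{k+P}x)>0$. One direction is clear, because a walk of length $k\ge m$ contains a circuit, which can be repeated.

Conversely, take a walk of length $k+P$ from $x$ to a vertex where $f$ is positive. Let $v$ be its first vertex that lies on a circuit, reached at time $k_0$. Let $Z$ be a circuit of length $\sigma\le s$ in the component of $v$. Follow the walk to $v$, and then a shortest path to $Z$. This takes at most $m-\sigma$ steps. So we can continue along $Z$ until time $k_1=k-(n-1)\sigma$, arriving at some $v'\in Z$.

Choose a walk of length $L$ from $v'$ to $v$. Then there is a closed walk at $v$ of length $L_1=k_1-k_0+L$. Starting from $v'$, go to $v$, traverse this closed walk $\sigma-1$ times, and finish along the original walk. The total length is
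\[
L+(\sigma-1)L_1+k+P-k_0=\sigma L_1+(n-1)\sigma+P,
\]
a multiple of $\sigma$. Thus $f(A^{j\sigma}v')>0$ for some $j\ge0$. By the Cayley--Hamilton theorem for $A^\sigma$ we may take $j\le n-1$, and by first going round $Z$ we may take $j=n-1$. Hence $f(A^kx)>0$.

Finally, either $s=m-1$ is admissible, or the digraph is a single circuit and $\kappa(A)=0$.
\end{proof}

For primitive $A$ the next lemma is essentially contained in \cite[Lemmas 4.1 and 4.2]{LT}.

\begin{lemma}\label{shape}
Let $K\in\cP(m,n)$ and $A\in\pi(K)$, with $\kappa(A)>(n-1)(m-2)+2$. Then $A$ is $K$-primitive. If it is scaled to have spectral radius $1$, there are a vector $v_0$ and numbers $0\le a<c<1$ such that, with $v_j=A^jv_0$,
\[
K=\pos\{v_0,\ldots,v_{m-2},\,v_{m-1}-av_0\},\qquad v_m=(1-c)v_0+cv_1 .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{girth}, some component has shortest circuit length at least $m-1$. This length is not $m$, since $\kappa(A)\neq0$. Let $Z$ be a circuit of length $m-1$ in that component, and let $v$ be the remaining vertex. The circuit $Z$ has no chords or loops.

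Suppose $v$ is outside the component. Then the arcs between $v$ and $Z$ go in one direction only. The set of vertices reached from a given vertex in exactly $j$ steps is then periodic for $j\ge m-1$, so $\kappa(A)\le m-1$, a contradiction.

So $v$ is in the component. Label $Z$ by the residues modulo $m-1$. Arcs $i\to v\to j$ force $j\in\{i+1,i+2\}$. If the only arcs at $v$ are $i\to v\to i+2$, then $\kappa(A)\le1$. If $m=3$ and all six arcs are present, then $\kappa(A)=2$. In every other case the vertices can be renamed so that the arcs are
\[
v_0\to v_1\to\cdots\to v_{m-2}\to v^*,\qquad v^*\to v_0,\qquad v^*\to v_1,
\]
and possibly $v_{m-2}\to v_0$. Both digraphs are primitive, so $A$ is $K$-primitive.

Normalize the extreme vectors so that the Perron functional equals $1$ on each. Then $Av_j=v_{j+1}$ for $j\le m-3$, and
\[
Av_{m-2}=av_0+(1-a)v^*,\qquad Av^*=(1-\beta)v_0+\beta v_1,
\]
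with $0\le a<1$ and $0<\beta<1$. Take $c=a+(1-a)\beta$.
\end{proof}

\section{Special cones and the extremal pairs}

Fix $c\in(0,1)$, and put $\tau=c/(1-c)$ and $h(t)=t^m-ct-(1-c)$. Let $p$ be a monic real divisor of $h$ of degree $n$ with $p(1)=0$, and write
\[
q=h/p=\sum_{j=0}^rq_jt^j,\qquad -\frac1{p(t)}=\sum_{j\ge0}u_jt^j,\qquad k(p)=\min\{j:u_j<0\}.
\]
Coefficients outside the indicated ranges are zero. We write $q\ge0$ if all $q_j\ge0$.

Let $A_p$ be multiplication by $t$ on $\R[t]/(p)$, and let $y_j$ be the class of $t^j$, for $j\in\mathbb Z$. Then
\begin{equation}\label{rec}
y_{j+m}=(1-c)y_j+cy_{j+1}.
\end{equation}
For $0\le a<c$ define
\[
K_a(p)=\pos\{y_0,\ldots,y_{m-2},y^*\},\qquad y^*=y_{m-1}-ay_0 .
\]
This cone is full, and it is pointed because evaluation at $t=1$ is positive on the generators. It is invariant under $A_p$, since $A_py^*=(1-c)y_0+(c-a)y_1$. It contains $y_j$ for all $j\ge0$.

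Let $F(\varphi)$ be the sum of the residues of $\varphi/p$ at the roots of $p$. This is a functional on $\R[t]/(p)$. The numbers $F_j=F(y_j)$ satisfy $F_0=\cdots=F_{n-2}=0$, and $F_{n-1+j}$ is the value of $H_j$ at the roots of $p$. In particular $F_{n-1}=1$. Put $F^{(i)}=F\circ A_p^{-i}$.

\begin{lemma}\label{ident}
We have $u_j=F_{-1-j}$ for $j\ge0$, and
\begin{gather}
q_j=(1-c)u_j+cu_{j-1}=F_{m-1-j}\qquad(0\le j<m),\label{qu}\\
(1-c)u_r=\prod_{p(z)=0}(1+\tau z)^{-1}=(-1)^{(n-1)m}\frac{q_0^m}{(1-c)^r}.\label{ur}
\end{gather}
If $q\ge0$, then $1\le k(p)\le r+1$, and $k(p)\le r$ when $(n-1)m$ is odd.
\end{lemma}

\begin{proof}
The residues of $t^{-1-j}/p$ sum to zero, which gives $u_j=F_{-1-j}$. The identity $q=(1-c+ct-t^m)\sum u_jt^j$ and (\ref{rec}) give (\ref{qu}). Solving (\ref{qu}), we get
\[
(1-c)u_r=\sum_jq_j(-\tau)^{r-j}=\prod_{q(z)=0}(1+\tau z).
\]
Each root of $h$ satisfies $1+\tau z=z^m/(1-c)$, so the product of $1+\tau z$ over all roots of $h$ is $1$. Since $rm\equiv(n-1)m\pmod2$, (\ref{ur}) follows. The last assertion holds because $u_0=q_0/(1-c)>0$ and $u_{r+1}=-\tau u_r\ne0$.
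\end{proof}

\begin{lemma}\label{formula}
The map $A_p$ is $K_a(p)$-primitive, and the following hold.
\begin{enumerate}
\item[\rm(i)] If $0\ne f\in K_a(p)^*$ and $f(y_T)=0$ with $T>(n-2)(m-1)$, then $f$ is a positive multiple of $F^{(T-(n-2)m)}$.
\item[\rm(ii)] If $q$ has a negative coefficient, then $\gamma(A_p)\le(n-2)(m-1)+1$.
\item[\rm(iii)] If $q\ge0$ and $k=k(p)$, then $a^*=q_k/u_{k-1}$ lies in $[0,c)$, and
\begin{equation}\label{gamma}
\gamma(A_p)=\begin{cases}(n-2)m+k+1&\text{if }0\le a\le a^*,\\ (n-2)m+k&\text{if }a^*<a<c.\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_j=f(y_j)$. Then $f\in K_a(p)^*$ if and only if $f_0,\ldots,f_{m-2}\ge0$ and $f_{m-1}\ge af_0$, and in that case $f_j\ge0$ for all $j\ge0$. If $f(A_p^Ty^*)=0$ with $T\ge1$, then $f_{T-1}=f_T=0$. So the exponent is one more than the largest $T$ with $f_T=0$ for some nonzero $f\in K_a(p)^*$.

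(i) By (\ref{rec}), a zero of $f_j$ at $j\ge m$ forces zeros at $j-m$ and $j-m+1$. Applying this $n-3$ times gives zeros on $\iv{T',T'+n-3}$, where $T'=T-(n-3)m\ge m-n+3$. One more application gives zeros on $\iv{\max(T'-m,0),T'-m+n-2}$. If $T'<m$, the relation $(1-c)f_{j-m}=f_j-cf_{j-m+1}$, used for $j=m-1,m-2,\ldots,T'$, extends this run down to $T'-m$. Thus $f$ has $n-1$ consecutive zeros starting at $i=T-(n-2)m\ge3-n$. It follows that $f=f_{i+n-1}F^{(i)}$, with $f_{i+n-1}>0$.

(ii) If $F^{(i)}\in K_a(p)^*$ with $i\ge3-n$, then $F_j\ge0$ for $j\ge n-1$, so $q\ge0$ by (\ref{qu}). Now use (i).

(iii) By (\ref{rec}), a run of zeros reappears $m$ places later, shorter by one. So $F^{(i)}$ vanishes at $y_{(n-2)m+i}$. In view of (i), it remains to find the largest $i$ with $F^{(i)}\in K_a(p)^*$.

We have $F_j\ge0$ for all $j\ge-k$, and $F_{-k-1}<0$. So $i>k$ is impossible. For $0\le i\le k$ the only condition is $F_{m-1-i}\ge aF_{-i}$, that is,
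\[
q_i=(1-c)u_i+cu_{i-1}\ge au_{i-1}.
\]
This holds for $i<k$. For $i=k$, the inequalities $q_k\ge0>u_k$ give $u_{k-1}>0$ and $0\le a^*<c$, and the condition reads $a\le a^*$.

In all cases $T$ is bounded, so $A_p$ is primitive.
\end{proof}

\begin{theorem}\label{class}
Let $K\in\cP(m,n)$ and $A\in\pi(K)$, with $\kappa(A)>(n-1)(m-2)+2$. Then $A$ is $K$-primitive, and after a positive scaling of $A$ the pair $(K,A)$ is cone-equivalent to $(K_a(p),A_p)$ for a unique triple $(c,p,a)$. This triple has $q\ge0$, and $\kappa(A)$ is given by {\rm(\ref{gamma})}.

Conversely, every triple with $q\ge0$ for which {\rm(\ref{gamma})} exceeds $(n-1)(m-2)+2$ gives a cone $K_a(p)\in\cP(m,n)$.
\end{theorem}

\begin{proof}
The vector $v_0$ of Lemma \ref{shape} is cyclic for $A$. So the characteristic polynomial $p$ of $A$ divides $h$, it vanishes at $1$, and $v_j\mapsto y_j$ is a cone-equivalence. Since
\[
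(n-1)(m-2)+2=(n-2)(m-1)+r+2,
\]
Lemma \ref{formula} gives $q\ge0$ and the value of $\kappa(A)$. For the converse, a cone with fewer than $m$ extreme rays has index at most $(n-1)(m-2)+1$, by Lemma \ref{girth}.

For uniqueness, $A$ determines $p$, and $p$ determines $c$. Put $T=\gamma(A)-1$. The vector $y_0$ is the only generator whose image under $A_p^T$ lies on the boundary. This is clear for $y_1,\ldots,y_{m-2}$. For $y^*$ we would have $f_{T-1}=f_T=0$, and Lemma \ref{formula}(i) would make two consecutive $F^{(i)}$ proportional. Hence an equivalence between $K_a(p)$ and $K_{a'}(p)$ commutes with $A_p$ and fixes the ray of $y_0$, so it is a positive scalar. If $a<a'$, then $y_{m-1}-ay_0$ is extreme in $K_a(p)$ but not in $K_{a'}(p)$. Thus $a=a'$.
\end{proof}

\begin{coro}\label{max}
For all $K\in\cP(m,n)$ and $A\in\pi(K)$ we have $\kappa(A)\le w(m,n)$. Up to cone-equivalence and positive scaling of $A$, the pairs with equality are exactly the pairs $(K_a(p),A_p)$ such that
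\[
u_0,\ldots,u_{m-n-1}\ge0,\qquad
\begin{cases}a=0&\text{if $(n-1)m$ is even},\\ 0\le a\le1/u_{m-n-1}&\text{if $(n-1)m$ is odd}.\end{cases}
\]
\end{coro}

\begin{proof}
We have $w(m,n)>(n-1)(m-2)+2$ and $(n-2)m+r+2=(n-1)(m-1)+1$. So the bound follows from Theorem \ref{class} and Lemma \ref{ident}. Equality requires $q\ge0$ and $a\le a^*$, together with $k(p)=r+1$ in the even case and $k(p)=r$ in the odd case. By (\ref{qu}) and (\ref{ur}), these conditions on $p$ are equivalent to $u_0,\ldots,u_{r-1}\ge0$. The corresponding values of $a^*$ are $0$ and $1/u_{r-1}$.
\end{proof}

\section{Divisors of the trinomial}

Order the roots of $h$ so that $|z_1|\ge\cdots\ge|z_m|$. By the triangle inequality $z_1=1>|z_2|$, and by Descartes' rule there is no other positive root. Each root satisfies
\begin{equation}\label{order}
2c(1-c)\operatorname{Re}z=|z|^{2m}-c^2|z|^2-(1-c)^2 .
\end{equation}
So, among the roots with $m|z|^{2m-2}>c^2$, the order by modulus is the order by real part. For odd $N\le m$ put $p_N=\prod_{j\le N}(t-z_j)$.

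Call a family $Y$ of $d$ complex numbers {\it $L$-positive} if $s_\lambda(Y)>0$ for every partition $\lambda$ with at most $d$ parts and $\lambda_1\le L$. The next lemma uses the compound-matrix method of Gantmacher and Krein. For $c=0$ the positivity statement is due to Rietsch; see Karp \cite{Kar}.

\begin{lemma}\label{dom}
Let $N$ be odd, $3\le N<m$. Then $|z_N|>|z_{N+1}|$, so $p_N$ is real and depends continuously on $c$. The family $X=(z_1,\ldots,z_N)$ is $(m-N)$-positive, and $Y=(-z_{N+1},\ldots,-z_m)$ is $N$-positive. Moreover, $p_N$ has no negative root, $h/p_N\ge0$, and $k(p_N)=m-N+1$.
\end{lemma}

\begin{proof}
Consider the $N$th exterior power of multiplication by $t$ on $\R[t]/(h)$, in the basis indexed by the $N$-subsets $I$ of $\iv{0,m-1}$. Since $N$ is odd, its matrix is nonnegative. Its digraph has the arc $I\to I+1$ (mod $m$) for every $I$. If $m-1\in I$ and $0\notin I$, there is a second arc, in which $m-1$ goes to $1$ instead of $0$.

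Combining these moves, we can advance any element to a vacant next position, so the digraph is strongly connected. At $I=\iv{1,N}$ there are closed walks of lengths $m$ and $m-1$. Hence the matrix is primitive. Its eigenvalues are the products of $N$ roots of $h$. By the Perron--Frobenius theorem, $|z_N|>|z_{N+1}|$ and $z_1\cdots z_N$ is the Perron root.

The determinants of $(t^i\bmod p_N)_{i\in I}$ form a left eigenvector for this root, with entry $1$ at $I=\iv{0,N-1}$. So they are all positive. They are precisely the values $s_\lambda(X)$ with at most $N$ parts and $\lambda_1\le m-N$.

In particular $e_j(X)>0$ for $j\le N$, so $p_N$ has no negative root. Taking complements of partitions in the $N\times(m-N)$ rectangle shows that the family $X^{-1}$ of reciprocals is also $(m-N)$-positive. Thus $u_j=H_j(X^{-1})/e_N(X)>0$ for $0\le j\le m-N$, and Lemma \ref{ident} gives the last two assertions.

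Finally,
\[
\prod_{x\in X}(1-xt)\prod_{y\in Y}(1+yt)=1-ct^{m-1}-(1-c)t^m,
\]
so $H_j(Y)=e_j(X)$ for $j\le m-2$. If $\lambda_1\le N$ and $\lambda$ has fewer than $m-N$ parts, the Jacobi--Trudi identities give $s_\lambda(Y)=s_{\lambda'}(X)>0$. If $\lambda$ has $m-N$ parts, we first factor out a power of $\prod_{y\in Y} y=(1-c)/e_N(X)>0$.
\end{proof}

The last two assertions hold trivially for $N=m$. Let $E_0(m,n)$ be the set of exponents of the pairs $(K_a(p),A_p)$ such that $q\ge0$ and some $p_N$ with $N\ge3$ divides $p$.

{\it These cones have exactly $m$ extreme rays.} Indeed, by (\ref{gamma}) the exponent on $K_a(p_N)$ is at least $(N-1)(m-1)>(N-1)(m-2)+1$. So Lemma \ref{girth} shows that none of its $m$ generators is redundant. Reduction modulo $p_N$ maps the generators of $K_a(p)$ to those of $K_a(p_N)$, so the same is true of $K_a(p)$. Thus $E_0(m,n)\subseteq E(m,n)$. Each such $p$ contributes the two values $(n-2)m+k(p)$ and $(n-2)m+k(p)+1$.

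\begin{lemma}\label{signs}
Let $Y$ be $L$-positive, let $R=\prod_{y\in Y}(t+y)$, and let $f\neq0$ be a real polynomial of degree $\nu<L$. Then:
\begin{enumerate}
\item[\rm(i)] $V(Rf)\le V(f)$.
\item[\rm(ii)] Every real polynomial of the same degree as $Rf$ and sufficiently close to it has at most $\nu$ sign changes.
\end{enumerate}
\end{lemma}

\begin{proof}
With coefficients listed in decreasing order of degree, multiplication by $R$ has the matrix $(e_{i-j}(Y))$, with $\nu+1\le L$ columns. Its minors are skew Schur polynomials $s_{\lambda/\mu}(Y)$ with $\lambda_1\le L$. They are nonnegative by the Littlewood--Richardson rule, so Theorem \ref{VD} gives (i).

The maximal minors are ordinary Schur polynomials and are positive. So any $\nu+2$ rows satisfy a linear relation with nonzero alternating coefficients. If (ii) failed, some $\nu+2$ coefficients of $Rf$ would alternate weakly in sign. The relation would force them all to vanish, and then $f=0$.
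\end{proof}

Call $q$ {\it $2$-concave} if $q_0,\ldots,q_r>0$ and $q_{j+2}q_{j-1}<q_{j+1}q_j$ for $1\le j\le r-2$. The inequalities say that $q_j/q_{j-2}$ is strictly decreasing. Multiplication by $t+b$ with $b>0$ preserves $2$-concavity, because the new ratios interlace the old ones.

\begin{lemma}\label{concave}
Suppose that $p=p_N\prod_{y\in Y}(t+y)$ divides $h$, where $Y$ is an $(m-d)$-positive family of $d$ numbers and $1\le d\le N-2$. Then $q$ is $2$-concave.
\end{lemma}

\begin{proof}
We may assume $r\ge1$. Put $Q=h/p_N$ and $\Pi(s)=\prod_{y\in Y}(s-y^2)$. Let $\Delta$ be either $q$, or $(1-xt)q$ with $x>0$. Then $\Pi(t^2)\Delta=fQ$, where $f$ has degree $\nu=d$ or $\nu=d+1$ respectively. Since $\nu<N$, Lemmas \ref{dom} and \ref{signs}(ii) give $V(\Pi(t^2)\Delta')\le\nu$ for every $\Delta'$ of the same degree as $\Delta$ and close to it.

Let $G(s)$ be the polynomial formed by the even-indexed, or by the odd-indexed, coefficients of $\Delta'$. Then $\Pi G$ is the corresponding part of $\Pi(t^2)\Delta'$, a polynomial of degree less than $m$. So $\Pi G$ has $\ell\le(m+1)/2$ coefficients. With $\delta=(d-1,\ldots,1,0)$, the bialternant formula gives
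\[
s_\lambda(Y^2)=s_{2\lambda+\delta}(Y)/s_\delta(Y),
\]
where $Y^2$ is the family of squares. Since $2(\ell-d)+d-1\le m-d$, the family $Y^2$ is $(\ell-d)$-positive.

For generic $\Delta'$, neither $G$ nor $\Pi G$ has a zero coefficient. For such polynomials $V(G(s))+V(G(-s))=\deg G$. Applying Lemma \ref{signs}(i) to $G(-s)$ therefore gives $V(\Pi G)\ge V(G)+d$. Multiplication by $\Pi$ does not change leading coefficients. We conclude that {\it the coefficients of $G$ in increasing order of degree, followed by the leading coefficient of $\Delta'$, have at most $\nu-d$ sign changes.}

For $\Delta=q$, this holds for all small generic perturbations only if every $q_j$ is positive. Next take $x=q_j/q_{j-1}$, where $1\le j\le r-2$, so that $\Delta_j=0$. If $\Delta_{j+2}\ge0$, we can perturb to get $\Delta'_j<0<\Delta'_{j+2}$. The leading coefficient is negative, so there are two sign changes, which is impossible. Hence $q_{j+2}<xq_{j+1}$.
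\end{proof}

\begin{lemma}\label{step}
Let $q$ be $2$-concave.
\begin{enumerate}
\item[\rm(i)] If $u_j\le0$ and $0\le j\le r-1$, then $u_{j+2}<0$.
\item[\rm(ii)] If $u_{k-2}=0$ and $2\le k\le r+1$, then $k(p)=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta_j=q_j-\tau q_{j-1}$. By (\ref{qu}), $(1-c)(u_j-\tau^2u_{j-2})=\delta_j$ for $0\le j\le r+1$. If $u_j\le0$, then $\delta_i\le0$ for some $i\le j$ of the same parity. Then $\delta_{j+2}<0$ by $2$-concavity, and (i) follows. In (ii) we have $u_k<0$ by (i), and $u_{k-1}=q_{k-1}/(1-c)>0$. By (i) again, $u_j>0$ for all $j<k-2$.
\end{proof}

\begin{theorem}\label{top}
Write $w=w(m,n)$.
\begin{enumerate}
\item[\rm(i)] If $n$ is odd, then $w-1,w\in E_0(m,n)$.
\item[\rm(ii)] If $n$ is even, or if $m,n$ are odd and $n\ge7$, then $E_0(m,n)=\iv{(n-2)m+1,w}$.
\item[\rm(iii)] There is an absolute constant $C_0$ such that $\iv{w-n,w}\subseteq E_0(m,n)$ whenever $n\ge5$ is odd and $m\ge C_0n$.
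\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $p=p_n$.

(ii) We use one of two continuous families. If $n$ is even, let $b\in(0,1)$ and $c=(1-(-b)^m)/(1+b)$. Then $0<c<1$ and $h(-b)=0$, and we take $p=(t+b)p_{n-1}$. If $m,n$ are odd, let $c\in(0,1)$ and take $p=p_{n-2}\,h/p_{m-2}$. In both cases $p$ divides $h$ and $q$ is $2$-concave, by Lemmas \ref{dom} and \ref{concave}.

Let $M=m-1$ if $m$ is odd and $n$ is even, and $M=m$ otherwise. Then $w=(n-2)m+M-n+2$, so it suffices to realize every odd $k\le M-n+1$ as $k(p)$.

Let $b\to0$ in the first family, or $c\to1$ in the second. Then $h\to t^m-t$. One negative root of $p$ tends to $0$, and the other roots tend to the unit circle. So $u_1=u_0\sum_{p(z)=0}1/z$ becomes negative. This realizes $k=1$.

Now let $M\ge n+2$, and let $b\to1$, respectively $c\to0$. By (\ref{order}), $p$ tends to a divisor of $t^M-1$. Its roots are the $n-1$ roots nearest to $1$ together with $-1$, respectively the $n-2$ roots nearest to $1$ together with the two nearest to $-1$. The coefficient $u_{M-n-1}$ tends to the sum of these roots. With $D_j=\sin(j\pi/M)/\sin(\pi/M)$, the sum is $D_{n-1}-1$, respectively $D_{n-2}-D_2$, and is positive.

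Let $k$ be odd, $3\le k\le M-n+1$. By Lemma \ref{step}(i), $u_{k-2}$ is negative near the first end of the family and positive near the second. So it vanishes somewhere, and Lemma \ref{step}(ii) applies.

(iii) By (i) and (\ref{gamma}), it suffices to realize $k(p)=r-i$ for each odd $i\le n-2$. Put $W_j=(1-c)u_{r-j}$. By Lemma \ref{ident},
\begin{equation}\label{W}
W_0=\prod_{p(z)=0}(1+\tau z)^{-1},\qquad W_j+\tau W_{j+1}=q_{r-j}=H_j\quad(0\le j\le r),
\end{equation}
where $H_j$ is evaluated at the roots of $p$.

\medskip
{\it Case 1: $n\ge7$.} For odd $m$ we use (ii), so let $m$ be even. Write $n+1=N+d$ with $N,d$ odd and $N-d\in\{2,4\}$. Then $d\ge3$. The unique negative root $-b$ of $h$ is a root of $h/p_{m-d}$, which has odd degree $d$. For $c\in(0,1)$ take
\[
p=p_N\cdot\frac{h}{(t+b)\,p_{m-d}} .
\]
Lemma \ref{concave} applies to $(t+b)p$. Multiplying its cofactor by $t+b$ shows that $q$ is $2$-concave. As $c\to0$, we find as above that $u_{r-1}\to D_N-D_d+1>0$, provided $m\ge2n$. By Lemma \ref{step}, it remains to find one $c$ for which $u_{r-n}<0$.

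Take $c=\frac12$, so that $\tau=1$. For each $m$th root of unity $\omega$, the map $z\mapsto\omega((1+z)/2)^{1/m}$, with the principal branch, has a fixed point in the closed unit disc. This fixed point is a root of $h$ whose argument is within $\pi/(2m)$ of that of $\omega$. So $h$ has $d$ distinct roots with $|\arg(-z)|\le\pi d/m$.

Every root satisfies $1-|z|\le|1+z|=2|z|^m$, so $|z|\to1$ uniformly as $m\to\infty$. Hence, for a suitable absolute $C_0$ and $m\ge C_0n$, at least $d$ roots have $|1+z|\le2^{-13}$. Because $|1+z|=2|z|^m$, the $d$ roots of smallest modulus have this property. Since $W_0>0$ and $N+2n\le5d+10\le13(d-1)$, we obtain
\[
W_0\ge2^{13(d-1)-N}\ge4^n>\binom{2n-1}{n-1}\ge\sum_{j<n}|H_j| .
\]
By (\ref{W}), $W_n=\sum_{j<n}(-1)^jH_j-W_0<0$, as required.

\medskip
{\it Case 2: $n=5$.} For $i=1$ fix $\tau=\frac12$, for $i=3$ fix $\tau=\frac23$, and let $m\to\infty$. Locally uniformly in $\zeta$,
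\[
h(e^{\zeta/m})\to e^\zeta-1,\qquad h(-e^{\zeta/m})-\bigl((-1)^me^\zeta-(1-2c)\bigr)\to0 .
\]
All roots satisfy $|z|^m\ge1-2c>0$. By Hurwitz's theorem and (\ref{order}), the roots of $p_3$ are $1$ and $\exp((\pm2\pi\sqrt{-1}+o(1))/m)$, and $h$ has a nonreal conjugate pair of roots within $O(1/m)$ of $-1$. Let $p$ have these five roots.

Then $p\to(t-1)^3(t+1)^2$. For fixed $j$, both $u_j$ and $q_{r-j}$ tend to $\eta_j>0$, where $\eta_{2l}=\eta_{2l+1}=\binom{l+2}2$. By (\ref{W}), $W_j$ tends to
\[
\overline W_j=\sum_{l\ge0}\tau^{2l}(\eta_{j+2l}-\tau\eta_{j+2l+1}).
\]
This is positive for even $j$. For odd $j$ we have $\eta_{j+1}/\eta_j=(j+5)/(j+1)$. So $\overline W_j>0$ for $j\ge3$ if $\tau=\frac12$, and for $j\ge7$ if $\tau=\frac23$. The recurrence (\ref{W}) gives $\overline W_1=-10/27$ in the first case, and $\overline W_3=-117/125$, $\overline W_5=18/125$ in the second. Thus $\overline W_i<0<\overline W_j$ for all $j>i$.

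We claim that, for large $m$, $u_j>0$ for all $0\le j<r-i$. Otherwise there is a sequence of counterexamples, and along it $j\to\infty$ and $r-j\to\infty$. Let $\sigma$ be whichever of $-1-j$ and $m-1-j$ has the smaller absolute value $D$. Then $D\to\infty$, and we may assume that $D/m\to x\in[0,\frac12]$.

Now $u_j$ is the sum of the residues of $t^\sigma\psi/p$ at the roots of $p$, where $\psi=1$ or $\psi=(1-c+ct)^{-1}$ according to the choice of $\sigma$. Substituting $t=e^{\zeta/D}$, we see that the three roots near $1$ contribute $D^2(I+o(1))$, where
\[
I=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta|=4}\frac{e^{\pm\zeta}\,d\zeta}{4\zeta(\zeta^2+4\pi^2x^2)}=\frac18\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^2>0 .
\]
Substituting $t=-e^{\zeta/D}$, with $\zeta$ on a large fixed circle, we see that the other two roots contribute $O(D)$. So $u_j>0$ eventually, which proves the claim.

By (\ref{qu}), the claim gives $q_j>0$ for $j<r-i$. The remaining coefficients of $q$ tend to $\eta_0,\ldots,\eta_i$. Hence $q\ge0$ and $k(p)=r-i$ for all large $m$, and we enlarge $C_0$ accordingly.
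\end{proof}

\section{Adding extreme rays}

We use the following elementary operation. If $y\notin K$ is close enough to a relative interior point of a facet of $K$, and $n\ge3$, then the extreme rays of $\pos(K\cup\{y\})$ are those of $K$ together with the ray of $y$.

\begin{lemma}\label{lower}
Let $\gamma_0\in E_0(l,n)$ and $(n-2)(l-1)<\gamma<\gamma_0$. Then $\gamma\in E(m,n)$ for every $m\ge l+\gamma_0-\gamma$.
\end{lemma}

\begin{proof}
Start with a pair $(K_a(p),A)$ with $l$ extreme rays and exponent $\gamma_0$. We keep $A$ and enlarge the cone, adding only rays that $A$ maps into the interior. Suppose the current cone $K$ has exponent $\gamma'>\gamma$. A critical functional $f$ vanishes at $A^{\gamma'-1}x$ for one of the original generators $x$, and hence at $y_{\gamma'-1}$. By Lemma \ref{formula}(i), $f$ is unique up to a positive factor. So it spans an extreme ray of $K^*$ and defines a facet of $K$.

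Let $\xi$ lie in the relative interior of this facet. Then $A\xi\in\inn K$. Otherwise $g(A\xi)=0$ for some nonzero $g\in K^*$. Then $g\circ A$ is a positive multiple of $f$, and $g(y_{\gamma'})=0$, which is impossible.

Add a vector $y$ close to $\xi$ with $f(y)<0$ and $Ay\in\inn K$. The new cone $K'$ is invariant, and $f\notin K'^*$. So its exponent is at most $\gamma'-1$. On the other hand, $f\circ A\in K'^*$ vanishes at $y_{\gamma'-2}$. So the exponent is exactly $\gamma'-1$. After $\gamma_0-\gamma$ steps we reach exponent $\gamma$.

At this point the last vector added, $y$, has $Ay$ in the interior, and $g(y)>0$ for a critical functional $g$. Both properties pass to the relative interior points of any facet containing $y$, and to all vectors close to such a point. Adding one of these vectors keeps $g$ in the dual cone and leaves the exponent unchanged. This step can be repeated any number of times.
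\end{proof}

\begin{lemma}\label{lift}
We have $1,2\in E(m,n)$. If $n\ge4$ and $m>n$, then $E(m-2,n-1)\subseteq E(m,n)$.
\end{lemma}

\begin{proof}
Take $v\in\inn K$ and $f\in\inn K^*$, and take $x_0\in\partial K$ and $g\in\partial K^*$ with $g(x_0)>0$. The maps $x\mapsto f(x)v$ and $x\mapsto f(x)x_0+g(x)v$ have exponents $1$ and $2$.

Next let $K\in\cP(m-2,n-1)$, let $A$ be $K$-primitive, and let $v\in\inn K$. The cone $K'$ generated by $K\times\{0\}$ and $(v,\pm1)$ lies in $\cP(m,n)$. A point $(x,0)$ is interior to $K'$ exactly when $x$ is interior to $K$. So $(x,s)\mapsto(Ax,0)$ has exponent $\gamma(A)$.
\end{proof}

\begin{lemma}\label{fill}
Let $m\ge2n-1$. Then $E(m,n)$ contains $\iv{1,w(m,n)}$ if $n$ is even, and contains $\iv{1,w(m-n+2,n)-1}$ if $n$ is odd.
\end{lemma}

\begin{proof}
We use induction on $n$. Both intervals contain $\iv{1,n(n-1)}$. So the values up to $(n-1)(n-2)$ are supplied by Lemma \ref{lift} and, if $n\ge4$, by the case $(m-2,n-1)$.

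Put $J_n=\iv{(n-1)(n-2)+1,w(n,n)-1}$, and $J_l=\iv{w(l-1,n),w(l,n)-1}$ for $l>n$. Let $\gamma\in J_l$. Then $\gamma>(n-2)(l-1)$. Let $\gamma_0$ be the least element of $E_0(l,n)$ greater than $\gamma$.

If $n$ is odd, Theorem \ref{top}(i) gives $\gamma_0-\gamma\le n-2$. So Lemma \ref{lower} applies whenever $l\le m-n+2$.

If $n$ is even, then $\gamma\ge(n-1)(l-2)$, and Theorem \ref{top}(ii) gives $\gamma_0-\gamma\le\max(1,2n-1-l)$. So Lemma \ref{lower} applies whenever $l\le m-1$. Finally $J_m\cup\{w(m,n)\}\subseteq E_0(m,n)$, because $(n-1)(m-2)\ge(n-2)m+1$.
\end{proof}

\section{The 3-dimensional case}

The examples below are polygons spanned by the powers of a complex number. Such polygons appear in \cite[Section 6]{LT}, and they are familiar from the theory of eigenvalues of stochastic matrices; see \cite{VG} and the references there.

\begin{theorem}\label{three}
For $m\ge3$,
\[
E(m,3)=\begin{cases}\iv{1,2m-1}&\text{if }6\nmid m,\\ \iv{1,2m-1}\setminus\{2m-3\}&\text{if }6\mid m.\end{cases}
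\]
\end{theorem}

\begin{proof}
We have $2l-2,2l-1\in E_0(l,3)$ for all $l\ge3$. Lemmas \ref{lower} and \ref{lift} then give all values except $2m-3$. We pass to a cross-section of the cone, and consider affine maps of an $m$-gon $P$ into itself.

\medskip
{\it Existence when $6\nmid m$.} Choose $d\in\{2,3\}$ prime to $m$, and an $m$th root of unity $\omega$ with $\omega^d=\exp(2\pi\sqrt{-1}/m)$. For small $c>0$ let $z$ be the root of $z^m=1-c+cz^d$ near $\omega$. The points $z^j$, $0\le j<m$, are the vertices of a nearly regular polygon. The neighbours of index $j$ are $j\pm d$ modulo $m$. The polygon is invariant under multiplication by $z$, and $z^{m+j}\in\ri[z^j,z^{j+d}]$.

If $d=3$, then $z^{m+j}$ lies on a side for $0\le j\le m-4$, whereas $z^{2m-3}\in\ri[z^{m-3},z^m]$ is interior. So the exponent is $2m-3$.

If $d=2$, replace the vertex $z^{m-1}$ by $y=(z^{m-1}-az)/(1-a)$, where $0<a<c$. The polygon stays invariant, since $z^{m-1}\in\ri[y,z]$ and $zy\in\ri[1,z^2]$. Again $z^{m+j}$ lies on a side for $0\le j\le m-4$, whereas $z^{2m-3}\in\ri[z^{m-3},z^{m-1}]$ is interior. The point $zy$ generates the same face as $z^m$, so the orbit of $y$ reaches the interior sooner than that of $1$. The exponent is $2m-3$.

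\medskip
{\it Nonexistence when $6\mid m$.} Suppose $\gamma(A)=2m-3$. Then $A$ is nonsingular. Indeed, a singular $A$ maps $K$ into a cone of dimension at most $2$, on which the exponent is at most $2$, and this gives $\gamma(A)\le3$. Scale $A$ to spectral radius $1$ and take the cross-section given by the Perron functional.

There is a vertex $x_0$ such that $x_j=A^jx_0$ lies on $\partial P$ exactly for $0\le j\le2m-4$. By primitivity these points generate distinct faces. A point that is not a vertex cannot be mapped to a vertex. So, for some $i$, the points $x_0,\ldots,x_{i-1}$ are vertices, and the other $2m-3-i$ lie in the relative interiors of distinct sides.

We may assume $i\ge m-1$. Otherwise let $f$ define the side containing $x_{2m-4}$. The functionals $f\circ A^j$ lie on $\partial K^*$ for $j\le2m-4$, and the first $2m-3-i\ge m-1$ of them are extreme. So we can pass to the dual pair. We shall also use the following fact.
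\begin{center}
$(*)$\quad Two vertices that some power of $A$ maps into one side are adjacent.
\end{center}
It holds because the functional defining that side, composed with the power of $A$, is a nonzero element of $K^*$ vanishing at both vertices.

Let $S$ be the side with $x_i\in\ri S$. No later $x_j$ lies in $\ri S$, by primitivity.

{\it Case 1: $S=[x_a,x_d]$ with $a<d<i$.} Then $x_{i-a}\in\ri[x_0,x_{d-a}]$ is not a vertex, so $a=0$. The point $x_{2i-d}\in\ri[x_{i-d},x_i]$ is interior to $P$, as it would otherwise lie in $\ri S$. So $2i-d\ge2m-3$. If $i=m-1$, then $d=1$, and $[x_j,x_{j+1}]$ is a side for $0\le j\le m-3$. By $(*)$, so is $[x_{m-2},x_0]$. This closes a cycle of only $m-1$ sides, which is absurd. Hence $i=m$ and $d\le3$.

{\it Case 2: $i=m-1$ and $S=[y,x_a]$, where $y$ is the remaining vertex.} Let $S'\ne S$ be the side containing $x_m$, so that $AS\subseteq S'$. Since $x_{m-1}\notin S'$, the point $x_{a+1}$ is a vertex, and it is an end of $S'$. The other end is not $y$. Otherwise $Ay$, which differs from $y$ and from $x_{a+1}$, would lie in $\ri S'$, and this would force $AS'\subseteq S'$. So $S'=[x_b,x_{a+1}]$ with $b\le m-2$. If $b\ge1$, then $x_{m-1}\in\ri[x_{b-1},x_a]$, contrary to $S=[y,x_a]$. Hence $S'=[x_0,x_d]$ with $d=a+1$. As in Case 1, $x_{2m-1-d}\in\ri[x_{m-1-d},x_{m-1}]$ is interior to $P$, so $d\le2$.

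In both cases $x_m\in\ri[x_0,x_d]$, and $[x_j,x_{j+d}]$ is a side for $0\le j\le m-4$.

Suppose $d\in\{2,3\}$. Then $d$ divides $m$, and $[x_{m-d},x_0]$ is a side by $(*)$. So $x_0,x_d,\ldots,x_{m-d}$ form a cycle of fewer than $m$ sides, unless $m=6$ and $d=3$. In that case $x_9\in[x_3,x_6]\subseteq S$, although $x_9$ is interior.

Suppose $d=1$. The vertex not among $x_0,\ldots,x_{m-2}$ is adjacent to $x_0$, by $(*)$ in Case 1 and because $a=0$ in Case 2. Together with $x_0,\ldots,x_{m-3}$ it forms a path through all the vertices but $x_{m-2}$. So $[x_{m-3},x_{m-2}]$ is a side. It contains the interior point $x_{2m-3}$, a contradiction.
\end{proof}

\section{The higher-dimensional case}

\begin{theorem}\label{main}
Let $4\le n\le m$.
\begin{enumerate}
\item[\rm(i)] There is an absolute constant $C$ such that $E(m,n)=\iv{1,w(m,n)}$ whenever $m\ge Cn$.
\item[\rm(ii)] If $n$ is even, this equality holds for all $m\ge2n-1$.
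\item[\rm(iii)] If $m\le2n-5$, the equality fails: no integer in the nonempty interval $\iv{(n-1)(m-2)+3,(n-2)m}$ is an exponent, or even an index of convergence, for a cone in $\cP(m,n)$.
\item[\rm(iv)] Suppose that $n$ is even, or that $m,n$ are odd and $n\ge7$. Then an integer $\gamma>(n-1)(m-2)+2$ lies in $E(m,n)$ if and only if $(n-2)m<\gamma\le w(m,n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{max} gives $E(m,n)\subseteq\iv{1,w(m,n)}$, and then (ii) is Lemma \ref{fill}. Every value in (\ref{gamma}) exceeds $(n-2)m$, so Theorem \ref{class} gives (iii). Together with Theorem \ref{top}(ii), it also gives (iv).

For (i), take $C=\max(2,C_0+1)$ and let $n$ be odd. Lemma \ref{fill} supplies the values below $w(m-n+2,n)$. For $m-n+2<l\le m$ we have $l\ge C_0n$ and $w(l-1,n)=w(l,n)-(n-1)$. So Theorem \ref{top}(iii) gives
\[
\iv{w(l-1,n),w(l,n)}\subseteq E_0(l,n).
\]
For $l=m$ these values lie in $E(m,n)$. For $l<m$, Lemma \ref{lower} with $\gamma_0=\gamma+1$ gives $\iv{w(l-1,n),w(l,n)-1}\subseteq E(m,n)$. These intervals cover all the remaining values.
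\end{proof}

\section{Remarks and open questions}

The extremal pairs of Corollary \ref{max} can be very numerous. Let $r$ be even, and choose $r/2$ conjugate pairs of $m$th roots of unity in the open left half-plane. The monic polynomial with these roots has positive coefficients. For small $c$, the nearby divisor $q$ of $h$ therefore has $u_0,\ldots,u_r>0$. By Theorem \ref{class}, this gives at least $\binom{\lfloor m/4\rfloor-1}{r/2}$ one-parameter families of pairwise inequivalent extremal pairs.

Theorem \ref{top}(ii) does not extend to all odd $n$ and even $m$. If $n\ge5$ is odd and $m=n+1$, then $q\ge0$ forces $k(p)=2$. So $(n-2)m+1=w(m,n)-2$ is not an exponent.

We have not determined $E(m,n)$ for all pairs $(m,n)$. For even $n$, Theorem \ref{main} decides whether there are gaps for all but three values of $m$. For odd $n$, our proof gives only a large constant $C$, which we have not computed.

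\medskip
\noindent{\bf Question 9.1.} For even $n$ and $m\in\{2n-4,2n-3,2n-2\}$, when is $E(m,n)=\iv{1,w(m,n)}$?

\medskip
\noindent{\bf Question 9.2.} For odd $n\ge5$, what is the least $m_0$ such that $E(m,n)=\iv{1,w(m,n)}$ for all $m\ge m_0$? Does $m_0/n$ tend to $2$?

\begin{thebibliography}{99}

\bibitem{AB} G. Aubrun and J. Bai, Maximal exponent of the Lorentz cones, arXiv:2311.18634.

\bibitem{DM} A. L. Dulmage and N. S. Mendelsohn, Gaps in the exponent set of primitive matrices, {\it Illinois J. Math.} 8 (1964), 642--656.

\bibitem{Kar} S. N. Karp, Moment curves and cyclic symmetry for positive Grassmannians, arXiv:1805.06004.

\bibitem{LV} M. Lewin and Y. Vitek, A system of gaps in the exponent set of primitive matrices, {\it Illinois J. Math.} 25 (1981), 87--98.

\bibitem{LPT} R. Loewy, M. A. Perles and B.-S. Tam, Maximal exponents of polyhedral cones (III), {\it Trans. Amer. Math. Soc.} 365 (2013), 3535--3573.

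\bibitem{LT} R. Loewy and B.-S. Tam, Maximal exponents of $K$-primitive matrices: the polyhedral cone case, arXiv:0902.4589.

\bibitem{LT1} R. Loewy and B.-S. Tam, Maximal exponents of polyhedral cones (I), {\it J. Math. Anal. Appl.} 365 (2010), 570--583; (II), {\it Linear Algebra Appl.} 432 (2010), 2861--2878.

\bibitem{Mac} I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Pin} A. Pinkus, {\it Totally Positive Matrices}, Cambridge University Press, 2010.

\bibitem{Sch} \v S. Schwarz, On a sharp estimation in the theory of binary relations on a finite set, {\it Czechoslovak Math. J.} 20 (1970), 703--714.

\bibitem{Sha} J.-Y. Shao, On a conjecture about the exponent set of primitive matrices, {\it Linear Algebra Appl.} 65 (1985), 91--123.

\bibitem{VG} B. Verbeken and V. Ginis, A proof of the Karpelevi\v c theorem via invariant polygons, arXiv:2609.26058.

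\bibitem{Zha} K.-M. Zhang, On Lewin and Vitek's conjecture about the exponent set of primitive matrices, {\it Linear Algebra Appl.} 96 (1987), 101--108.

\end{thebibliography}

\end{document}
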